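# An analytic upper bound on the trilinear Higgs coupling in the 3-3-1 EFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trilinear Higgs coupling is a main target of the High-Luminosity LHC, so it is useful to know how large a given extension of the Standard Model (SM) can make it. For the two-doublet effective field theory (EFT) of the 3-3-1 model, a numerical scan has reported a one-loop maximum $\kappa_\lambda\approx4.5$, reached only away from alignment. We treat the maximization analytically and obtain a much lower ceiling. Unitarity of the $SU(3)_L$ scalar potential is stronger than unitarity of its two-doublet limit. Together with vacuum stability and $B\to X_s\gamma$, it gives $\kappa_\lambda\le3.6$ at one loop. When a mass degeneracy protects the $T$ parameter, the maximum is $2.7$, and it is attained in exact alignment. We then include the running from the matching scale, through differential inequalities that retain the gauge and Yukawa couplings. For a heavy spectrum at 10 TeV we find $\kappa_\lambda-\kappa_\lambda^{\rm SM}\le0.37$, about a tenth of the enhancement reported before.

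## I. Introduction

Since the discovery of the Higgs boson [1], its couplings to gauge bosons and heavy fermions have been found to agree with the SM. Its self-coupling is much less well known. The modifier $\kappa_\lambda$, defined as $\lambda_{hhh}$ divided by its tree-level SM value, should be measured to about 30% at the High-Luminosity LHC (HL-LHC) [2].

Loops of additional scalars can change $\kappa_\lambda$ by far more than this. In the two-Higgs-doublet model (2HDM) the effect is known at one loop [3] and at two loops [4, 5]. General limits on its size were studied in [6].

In the 3-3-1 model [7] the electroweak group is enlarged to $SU(3)_L\times U(1)_X$. When the new gauge bosons are heavy, the low-energy theory can be a 2HDM [8] with a softly broken $U(1)$ symmetry, a potential also studied in its own right [9]. Cherchiglia and Ferreira Leite [10] matched the two theories and scanned the parameter space. They found one-loop values up to $\kappa_\lambda\approx4.5$ away from alignment and up to $2.4$ in alignment. To our knowledge this is still the only determination of the maximum in this model. Their scan imposes the unitarity conditions of the 2HDM, and it leaves renormalization group (RG) effects for future work.

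Here we replace the scan by inequalities that hold at every parameter point, and we add two ingredients. The first is unitarity of the full scalar potential. This was studied by Costantini, Ghezzi and Pruna [11]; we rederive the channels we need and correct one eigenvalue. The second is the running between the matching scale and the doublet masses. Bounding a quartic coupling through its running is the classical triviality argument [12], which has been applied numerically to two doublets [13]. We show that three combinations of the EFT couplings obey separate differential inequalities, and that a convexity argument turns limits on them into a closed formula for $\kappa_\lambda$.

Section II defines the EFT. In Section III we reduce the bound on $\kappa_\lambda$ to a convex problem. Section IV introduces the constraints and gives the maximal values, and Section V concludes. The appendices contain the scattering channels, the RG equations, the degenerate spectra, and an estimate of a two-loop remainder.

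## II. The 3-3-1 EFT model

The scalar sector consists of three $SU(3)_L$ triplets, $(S_1,S_2,S_3)=(\rho,\eta,\chi)$, with

$$
V=\sum_i\left[\mu_i^2|S_i|^2+\lambda_i|S_i|^4\right]+\sum_{i<j}\left[\lambda_{ij}|S_i|^2|S_j|^2+\zeta_{ij}|S_i^\dagger S_j|^2\right]-\left(\sqrt2 f\epsilon_{abc}\eta_a\rho_b\chi_c+{\rm h.c.}\right).\tag{1}
$$

We work in the regime of [10]. The vacuum expectation value $v_\chi$ is large, $f\ll v_\chi$, and the heavy states have a common mass $M_X$. Two doublets stay light: $\Phi_1$, contained in $\rho$, and $\Phi_2$, the conjugate of the doublet in $\eta$. The third family couples to them as in the Type II 2HDM. We drop terms suppressed by powers of the heavy scale, which were found in [10] to affect $\kappa_\lambda$ at the percent level.

The quartic potential of the EFT is

$$
V_4=\tfrac12\Lambda_1|\Phi_1|^4+\tfrac12\Lambda_2|\Phi_2|^4+\Lambda_3|\Phi_1|^2|\Phi_2|^2+\Lambda_4|\Phi_1^\dagger\Phi_2|^2.\tag{2}
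$$

Eliminating the radial mode of $\chi$ adds $-(\lambda_{13}|\Phi_1|^2+\lambda_{23}|\Phi_2|^2)^2/(4\lambda_3)$. On the light fields, $|\rho^\dagger\eta|^2=|\Phi_1|^2|\Phi_2|^2-|\Phi_1^\dagger\Phi_2|^2$. With $u_i=\lambda_{i3}/\sqrt{2\lambda_3}$, the tree-level matching at $M_X$ is therefore

$$
\Lambda_{1,2}=2\lambda_{1,2}-u_{1,2}^2,\qquad \Lambda_3+\Lambda_4=\lambda_{12}-u_1u_2,\qquad \Lambda_4=-\zeta_{12}.\tag{3}
$$

We do not assume that the $u_i$ are small. The assignment of $\zeta_{12}$ in (3) differs from the one printed in [10]. It reproduces the relation $m_{H^\pm}^2-m_A^2=\zeta_{12}v^2/2$ of [11].

It is convenient to use the variables

$$
\sigma=\tfrac12(\Lambda_1+\Lambda_2),\quad d=\tfrac12(\Lambda_1-\Lambda_2),\quad P=\sigma+\Lambda_3+\Lambda_4,\quad Q=\sigma+\Lambda_3.\tag{4}
$$

For $|\Phi_1|=|\Phi_2|=1$, the potential $V_4$ equals $P$ when the doublets are parallel and $Q$ when they are orthogonal. Stability thus requires

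$$
|d|\le\sigma,\qquad P\ge0,\qquad Q\ge0.\tag{5}
$$

Next we rotate to the Higgs basis, $H_1=c_\beta\Phi_1+s_\beta\Phi_2$ and $H_2=-s_\beta\Phi_1+c_\beta\Phi_2$, with the usual quartic couplings $Z_1,\dots,Z_7$ [14]. Define

$$
Z_\pm=Z_3,\qquad Z_{H,A}=Z_3+Z_4\pm Z_5,\qquad D=2\sigma-P,\qquad z=\tfrac12Ds_{2\beta}^2 .
$$

The rotation gives

$$
\begin{gathered}
Z_\pm=Q-\sigma+z,\qquad Z_A=P-\sigma+z,\qquad Z_H=P-\sigma+3z,\\
Z_1=\sigma+d\,c_{2\beta}-z,\qquad Z_{6,7}=-\tfrac12s_{2\beta}\,(d\pm Dc_{2\beta}).
\end{gathered}\tag{6}
$$

We measure squared masses in units of $v^2$:

$$
r_h=\frac{m_h^2}{v^2},\qquad r=\frac{m_{H^\pm}^2}{v^2},\qquad r_{A,H}=r+\tfrac12(Z_{A,H}-Z_\pm).\tag{7}
$$

Then $m_A^2=r_Av^2$. In the same units, the CP-even mass matrix has diagonal entries $Z_1,r_H$ and off-diagonal entry $Z_6$. The light state $h$ is its eigenvector $(s,c)\equiv(s_{\beta-\alpha},c_{\beta-\alpha})$, so

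$$
Z_6=-(r_H-r_h)\,\frac cs,\qquad Z_1=r_h+(r_H-r_h)\,\frac{c^2}{s^2}.\tag{8}
$$

We take $m_h=125$ GeV, $m_t=172.5$ GeV and $v=246$ GeV, which gives $r_h=0.2582$.

## III. The trilinear Higgs coupling

In this section we assume (5), $s\ge0.98$ and $t_\beta\ge0.8$. We also assume that, for some $X\ge2$, the couplings at the scale $m_{H^\pm}$ satisfy

$$
P\le X,\qquad Q\le X,\qquad \sigma\le\tfrac58X,\qquad r\ge\tfrac47X+\tfrac12r_h.\tag{9}
$$

Section IV will supply the value of $X$.

By (6), the vector $\mathbf Z=(Z_\pm,Z_A,Z_H)$ is a convex combination of two vectors that do not depend on $\beta$:

$$
\begin{gathered}
\mathbf Z=c_{2\beta}^2\,\mathbf Z_{\rm I}+s_{2\beta}^2\,\mathbf Z_{\rm II},\\
\mathbf Z_{\rm I}=(Q-\sigma,\;P-\sigma,\;P-\sigma),\qquad
\mathbf Z_{\rm II}=\left(Q-\tfrac P2,\;\tfrac P2,\;2\sigma-\tfrac P2\right).
\end{gathered}\tag{10}
$$

Checking the two endpoints gives $Z_\pm\le X$ and $r_A,r_H\ge r-X/2>r_h$. In addition, $|Z_7|\le|d|/2+|D|/4\le5X/8$.

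At tree level, the third derivative of the potential along $h$ is $3v\,(Z_1s^3+3Z_6s^2c+Z_Hsc^2+Z_7c^3)$. Substituting (7) and (8), we obtain the exact relation

$$
\kappa_\lambda^{(0)}=s-\frac{c^2s}{r_h}\left[2r-r_h-Z_\pm-Z_7\,\frac cs\right].\tag{11}
$$

Since $|c|/s<0.204$, we have $Z_\pm+Z_7c/s<1.13X$. By (9), $2r-r_h\ge8X/7>1.14X$. The bracket is therefore positive, and

$$
\kappa_\lambda^{(0)}\le s\le1-\tfrac12c^2.\tag{12}
$$

A tree-level suppression is familiar near the decoupling limit [14]. Under (9) it holds for every $t_\beta$, even when $c\,t_\beta$ is large.

At one loop we use the effective-potential approximation with loops of the top quark and of $H$, $A$ and $H^\pm$, as in [3, 4]. The SM value is then

$$
\kappa_\lambda^{\rm SM}=1-\frac{m_t^4}{\pi^2m_h^2v^2}=0.905,
$$

and we write $\delta\kappa=\kappa_\lambda-\kappa_\lambda^{\rm SM}$.

Consider first $c=0$. The $hhH$ and $hhhH$ vertices vanish, so neither mixing nor the $H$ tadpole contributes. The renormalization scheme for the heavy parameters does not matter either, because (11) is stationary there. A term $W(\varphi_1^2)$ in the potential of the neutral field $\varphi_1$ of $H_1$ shifts $\kappa_\lambda$ by $8v^4W'''/(3m_h^2)$ at fixed $v$ and $m_h$. A real scalar with $m^2(\varphi_1)={\rm const}+Z\varphi_1^2/2$ contributes $W'''=Z^3/(256\pi^2m^2)$ through the Coleman–Weinberg potential.

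Now regard the one-loop term as a function of $c$ in the general CP-conserving 2HDM. We hold $r_h$, $r$, $\mathbf Z$, $Z_2$, $Z_7$ and $t_\beta$ fixed, and take $Z_1$ and $Z_6$ from (8). This function is smooth, because the heavy squared masses are positive and $r_H>r_h$. Hence

$$
\delta\kappa=\kappa_\lambda^{(0)}-1+\frac{F(\mathbf Z)}{96\pi^2r_h}+cR,\tag{13}
$$

$$
F(\mathbf Z)=\frac{2Z_\pm^3}{r}+\frac{Z_A^3}{r_A}+\frac{Z_H^3}{r_H},\tag{14}
$$

where $R$ is of one-loop order. It is bounded uniformly, since the Higgs-basis couplings, $1/t_\beta$ and $m_{H^\pm}\le M_X$ range over a compact set. No expansion in $c\,t_\beta$ has been made: that dependence is contained in $\mathbf Z$.

By (12), the terms of (13) other than $F$ sum to at most $-c^2/2+cR\le R^2/2$. This is of two-loop order, and we estimate its size in Appendix D. Thus

$$
\delta\kappa\le\frac{F(\mathbf Z)}{96\pi^2r_h}.\tag{15}
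$$

Here and below, bounds on $\kappa_\lambda$ are understood up to two-loop terms.

It remains to bound $F$. Put $y=r-Z_\pm/2>0$. Each real scalar contributes $y\,\phi(Z_i/y)$ to (14), with $\phi(x)=2x^3/(2+x)$. Setting $\phi(x)=0$ for $x<0$ defines a function $F_+\ge F$. The modified $\phi$ is convex, because it is continuously differentiable and

$$
\phi''(x)=\frac{48x+24x^2+4x^3}{(2+x)^3}\ge0\qquad(x\ge0).
$$

It follows that $y\,\phi(Z/y)$ is jointly convex in $(Z,y)$. It is also nondecreasing in $Z$ and nonincreasing in $y$. On the half-space $Z_\pm<2r$, the function $F_+$ is therefore convex and nondecreasing in each argument. By (10),

$$
F(\mathbf Z)\le\max\{F_+(\mathbf Z_{\rm I}),F_+(\mathbf Z_{\rm II})\}.\tag{16}
$$

Both mixing angles have now dropped out.

Below we compare vectors componentwise. By (9), $\mathbf Z_{\rm I}\le(X,X,X)$, where $F_+=4X^3/r$. The vector $\mathbf Z_{\rm II}$ lies below a point of the segment from $(X,0,5X/4)$ to $(X/2,X/2,3X/4)$. At the first end, $F_+\le(2+125/64)X^3/r<4X^3/r$. The second end lies below $(X,X,X)$. We conclude that

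$$
\delta\kappa\le\frac{X^3}{24\pi^2\,r_h\,r}.\tag{17}
$$

## IV. Phenomenology

We now describe the constraints, and then combine them with (15)–(17).

### A. Theoretical

We impose stability through (5). For unitarity we use the criterion $|{\rm Re}\,a_0|\le1/2$ of [10], applied to the potential (1). Appendix A shows that it requires

$$
4(\lambda_1+\lambda_2)\pm(3\lambda_{12}+\zeta_{12})\le8\pi,\qquad\lambda_{12}+3\zeta_{12}\le8\pi,\qquad\lambda_{12}-\zeta_{12}\le8\pi.
$$

With the matching (3), these conditions read

$$
\begin{aligned}
&{\rm(a)}\quad \sigma+2P+Q+2(u_1^2+u_2^2)+3u_1u_2\le8\pi,\\
&{\rm(b)}\quad 7\sigma-2P-Q+2(u_1^2+u_2^2)-3u_1u_2\le8\pi,\\
&{\rm(c)}\quad 3Q-2P-\sigma+u_1u_2\le8\pi,\\
&{\rm(d)}\quad 2P-Q-\sigma+u_1u_2\le8\pi.
\end{aligned}\tag{18}
$$

The terms containing $u_i$ are nonnegative in (a), (b) and (a)+(b). They equal $2(u_1+u_2)^2$ in (a)+(c), (a)+(d) and (b)+7(c). Whatever the values of $\lambda_{13}$ and $\lambda_{23}$, the EFT couplings at $M_X$ therefore satisfy

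$$
\begin{gathered}
\sigma+2P+Q\le8\pi,\qquad7\sigma-2P-Q\le8\pi,\qquad5Q-4P\le16\pi,\\
\sigma\le2\pi,\qquad P\le4\pi,\qquad Q\le4\pi.
\end{gathered}\tag{19}
$$

The couplings in (14) are evaluated at $m_{H^\pm}$, so we must run between the two scales. Let $t=\ln(\mu/m_{H^\pm})/(16\pi^2)$ and $Y=y_t^2+y_b^2+y_\tau^2/3$. Appendix B shows that each of $x=P,\ Q,\ 8\sigma/5$ obeys

$$
\frac{dx}{dt}\ge\frac{13}{2}x^2-Gx+6Y\left(x-\frac95Y\right).\tag{20}
$$

Here $G=9g^2+3g'^2$, which is below $4.2$ at all scales considered.

Suppose that $x\le X_0$ at $M_X$. The solution of $\dot x=6.5x^2-4.2x$ that reaches $X_0$ at $M_X$ starts from the value $X$ given by

$$
\frac1X=\frac{\varepsilon}{X_0}+\frac{65}{42}\,(1-\varepsilon),\qquad\varepsilon=\left(\frac{m_{H^\pm}}{M_X}\right)^{4.2/(16\pi^2)}.\tag{21}
$$

Assume that $Y\le5X/9$ along the flow, which we check in Appendix B. If $x(0)>X$, the last term of (20) is nonnegative and $x$ increases. It then stays strictly above the comparison solution, contradicting $x\le X_0$ at $M_X$. Hence $x(0)\le X$, which proves the first three inequalities in (9).

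By (19), unitarity of the 3-3-1 model gives $X_0=4\pi$. We also consider two weaker requirements at $M_X$. Unitarity of the 2HDM alone gives $X_0=16\pi/3$ (Appendix A). The mere absence of a one-loop Landau pole below $M_X$ corresponds to $X_0=\infty$.

### B. Electroweak constraints

In alignment, the one-loop scalar contribution to $T$ vanishes if $m_{H^\pm}=m_A$ or $m_{H^\pm}=m_H$ [15]. The data select bands around these two lines [10]. We call a spectrum *degenerate* if $r=r_A$ or $r=r_H$, and we determine the maximum for such spectra separately. Our other bounds use no electroweak precision data, so they cover the full bands.

### C. Collider

We use only $s_{\beta-\alpha}\ge0.98$, the range scanned in [10]. It contains the interval $[0.990,1]$ found there to be allowed by collider data. We impose no direct search. Doing so could only lower the maximum.

### D. $B\to X_s\gamma$

As in [10], we take the left-handed up-quark rotation to be the identity. The loop with a top quark and a charged scalar is then that of Type II. The current limit in that model is $m_{H^\pm}>670$ GeV at 95% C.L. [16], or $r>7.418$. For comparison we also give results for 600 GeV, the Type II limit quoted in [10].

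### E. Maximal $\lambda_{hhh}$ in the 3-3-1 EFT

We first neglect the running, as in [10], and apply (19) directly to the low-energy couplings. Then (9) holds with $X=4\pi$, since it requires only $r\ge7.31$. The remaining inequalities in (19) allow us to improve on (17).

For the first vector in (10), we have $\mathbf Z_{\rm I}\le(Q,4\pi-Q/2,4\pi-Q/2)$ with $0\le Q\le4\pi$. By convexity it suffices to examine the two ends of this segment. The end $Q=0$ gives $128\pi^3/(r+2\pi)$. The end $Q=4\pi$ gives the larger value

$$
F_*=\frac{128\pi^3}{r}+\frac{16\pi^3}{r-\pi}.
$$

For the second vector, (19) gives $P/2\le2\pi$ and

$$
Q-\tfrac P2=\tfrac38Q+\tfrac18(5Q-4P)\le\tfrac{7\pi}2,\qquad
2\sigma-\tfrac P2=\tfrac14\left[(7\sigma-2P-Q)+\sigma+Q\right]\le\tfrac{7\pi}2.
$$

Therefore

$$
F_+(\mathbf Z_{\rm II})\le\frac{(128+5/8)\,\pi^3}{r}+\frac{8\pi^3}{r-3\pi/4}<F_*.
$$

From (15) and (16) we obtain

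$$
\boxed{\;\delta\kappa\le\frac{\pi v^4}{6m_h^2}\left[\frac{8}{m_{H^\pm}^2}+\frac1{m_{H^\pm}^2-\pi v^2}\right]\le2.67,\qquad\kappa_\lambda\le3.6.\;}\tag{22}
$$

This is within 5% of optimal under the constraints used. Take $u_i=0$, small $\Lambda_1$, $\lambda_3$ and $\zeta_{i3}$, and

$$
\Lambda_2=r_h,\qquad\lambda_{12}=6.08,\qquad\zeta_{12}=6.34.
$$

The largest scattering eigenvalues are $25.10<8\pi$. At $m_{H^\pm}=670$ GeV, $\delta\kappa$ tends to $2.54$ at large $t_\beta$.

For degenerate spectra the maximum can be found exactly. With $a=(8\pi-r_h)/5$, Appendix C shows that

$$
\boxed{\;\max\delta\kappa=\frac1{96\pi^2r_h}\left[\frac{3(r_h+2a)^3}{r}+\frac{r_h^3}{r-a}\right].\;}\tag{23}
$$

At 670 GeV this equals $1.76$, so $\kappa_\lambda\simeq2.7$. It is attained in exact alignment, with $t_\beta=1$, $m_H=m_{H^\pm}$ and $m_A\simeq385$ GeV. Under these constraints, misalignment does not raise the maximum. We do not claim that this point passes direct searches.

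Equation (13) also suggests where the largest values of [10] come from. They occur at large $t_\beta$ with nearly equal masses. There $z\simeq0$, $\Lambda_4\simeq0$ and

$$
\delta\kappa\simeq\frac{\Lambda_3^3}{24\pi^2r_hr}.
$$

At 600 GeV, $\kappa_\lambda=4.5$ needs $\Lambda_3\simeq11$. Equations (6) and (8) then give a bottom-quark coupling modifier $s-c\,t_\beta\simeq-0.9$. This is the wrong-sign regime, in which heavy-scalar loops are known not to decouple [17]. Such a point satisfies the doublet condition $2\Lambda_3\le8\pi$ but violates the triplet condition $3\Lambda_3\le8\pi$.

Finally we include the running. Combining (17) and (21) gives our main result:

$$
\boxed{\;\delta\kappa\le\frac{v^4}{24\pi^2m_h^2m_{H^\pm}^2}\left[\frac{\varepsilon}{X_0}+\frac{65}{42}(1-\varepsilon)\right]^{-3}.\;}\tag{24}
$$

Table I lists its values. The last condition in (9) holds in every row.

| $M_X$ (TeV) | Requirement at $M_X$ | Lowest $m_{H^\pm}$ (GeV) | $X$ | Bound on $\delta\kappa$ |
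|---|---|---|---|---|
| 4 | 3-3-1 unitarity | 670 | 6.77 | 0.69 |
| **10** | **3-3-1 unitarity** | **670** | **5.51** | **0.37** |
| 100 | 3-3-1 unitarity | 670 | 3.81 | 0.13 |
| 10 | 3-3-1 unitarity | 600 | 5.39 | 0.44 |
| 10 | 2HDM unitarity | 600 | 5.99 | 0.60 |
| 10 | no Landau pole | 600 | 8.96 | 1.98 |

*Table I. Values of (24), to be compared with $\delta\kappa\approx3.6$ in [10]. We assume $Y(m_{H^\pm})\le2$, which covers $0.8\lesssim t_\beta\le40$. The 100 TeV row assumes $Y(m_{H^\pm})\le1.3$, which covers $1.3\lesssim t_\beta\le40$. The last row assumes $m_{H^\pm}\le1.5$ TeV, as in [10].*

Each entry also applies to heavier charged scalars. Indeed, (21) gives

$$
\frac{d\ln X}{d\ln m_{H^\pm}}=\frac{6.5X-4.2}{16\pi^2}<\frac23\qquad\text{for }X<16.8.
$$

In the unitarity rows $X\le16\pi/3<16.8$, and in the last row $X\le13.2$. Thus $X^3/r$ and $X/r$ decrease with the mass, and (9) continues to hold.

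For $M_X=10$ TeV we obtain $\kappa_\lambda\le1.3$. The last two rows show that the reduction does not rely on the triplet channels or on the new flavor limit. In particular, a point of that mass range with $\kappa_\lambda\approx4.5$ meets a one-loop Landau pole below the scale at which it would be matched to the 3-3-1 model.

## V. Conclusions

We have derived closed upper bounds on the one-loop trilinear Higgs coupling in the 3-3-1 EFT. Without running, unitarity of the full scalar potential and the current flavor limit lower the reported maximum from $4.5$ to at most $3.6$. For degenerate spectra the maximum is $2.7$, attained in alignment. With running, the enhancement over the SM is at most $0.37$ for a heavy spectrum at 10 TeV. This is comparable to the projected one-standard-deviation precision of the HL-LHC. A large enhancement observed there would count against this realization of the 3-3-1 model.

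The bounds use the one-loop effective potential, tree-level matching and one-loop running. Two-loop corrections can amount to tens of percent of the one-loop shift [4], and more near the unitarity limit [10]. Equation (23) is sharp and (22) nearly so. We have not found the best constant in (24): an explicit solution of the scalar RG equations reaches $\delta\kappa=0.09$, where the bound is $0.37$. Closing this gap is a natural next step.

## Appendix A: Scattering channels

At high energy, $a_0=-e/(16\pi)$, where $e$ is an eigenvalue of the matrix of quartic vertices between normalized two-particle states [18]. Unitarity then bounds every expectation value of this matrix by $8\pi$. For multiplets with $N$ components, (1) gives the vertices

$$
\begin{aligned}
\rho_a\bar\rho_b\to\rho_{a'}\bar\rho_{b'}&:\quad2\lambda_1(\delta_{aa'}\delta_{bb'}+\delta_{ab}\delta_{a'b'}),\\
\rho_a\bar\rho_b\to\eta_{a'}\bar\eta_{b'}&:\quad\lambda_{12}\delta_{ab}\delta_{a'b'}+\zeta_{12}\delta_{aa'}\delta_{bb'},\\
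\rho_a\bar\eta_b\to\rho_{a'}\bar\eta_{b'}&:\quad\lambda_{12}\delta_{aa'}\delta_{bb'}+\zeta_{12}\delta_{ab}\delta_{a'b'},\\
\rho_a\eta_b\to\rho_{a'}\eta_{b'}&:\quad\lambda_{12}\delta_{aa'}\delta_{bb'}+\zeta_{12}\delta_{ab'}\delta_{ba'}.
\end{aligned}
$$

The $\eta\bar\eta$ vertex follows from the first line with $\lambda_1\to\lambda_2$.

Consider the states $\sum_a(\rho_a\bar\rho_a\pm\eta_a\bar\eta_a)/\sqrt{2N}$, $\sum_a\rho_a\bar\eta_a/\sqrt N$ and $(\rho_1\eta_2-\rho_2\eta_1)/\sqrt2$. Their expectation values are, respectively,

$$
(N+1)(\lambda_1+\lambda_2)\pm(N\lambda_{12}+\zeta_{12}),\qquad\lambda_{12}+N\zeta_{12},\qquad\lambda_{12}-\zeta_{12}.
$$

For $N=3$ these give (18).

Reference [11] lists $\lambda_{12}+2\zeta_{12}$ in place of $\lambda_{12}+3\zeta_{12}$. There the sectors of total charge $1$ and $Q^A-Q^B$ are treated separately, where $-Q^A$ and $-Q^B$ are the charges of $\eta_3$ and $\rho_3$. However, $Q^A-Q^B=1$ identically, and the $\zeta_{12}$ vertex connects all three states $\rho_a\bar\eta_a$.

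For $N=2$ and $u_i=0$ we recover conditions of the 2HDM [18]:

$$
\sigma+P+Q\le8\pi,\quad5\sigma-P-Q\le8\pi,\quad2Q-P-\sigma\le8\pi,\quad2P-Q-\sigma\le8\pi.
$$

Adding the first to each of the others gives $\sigma\le8\pi/3$ and $P,Q\le16\pi/3$. We may therefore take $X_0=16\pi/3$.

## Appendix B: Running of the quartic couplings

Define

$$
Y_1=y_b^2+\tfrac13y_\tau^2,\qquad Y_2=y_t^2,\qquad B_1=12y_b^4+4y_\tau^4,\qquad B_2=12y_t^4,
$$

and $g_\pm=\frac34(3g^4+g'^4\pm2g^2g'^2)\ge0$. With third-family Yukawa couplings, the one-loop equations are [15]

$$
\begin{aligned}
\dot\Lambda_i&=12\Lambda_i^2+4\Lambda_3^2+4\Lambda_3\Lambda_4+2\Lambda_4^2+(12Y_i-G)\Lambda_i+g_+-B_i\qquad(i=1,2),\\
\dot\Lambda_3&=(\Lambda_1+\Lambda_2)(6\Lambda_3+2\Lambda_4)+4\Lambda_3^2+2\Lambda_4^2+(6Y-G)\Lambda_3+g_--12y_t^2y_b^2,\\
\dot\Lambda_4&=2(\Lambda_1+\Lambda_2)\Lambda_4+8\Lambda_3\Lambda_4+4\Lambda_4^2+(6Y-G)\Lambda_4+3g^2g'^2+12y_t^2y_b^2.
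\end{aligned}
$$

In the variables (4), the purely scalar terms are sums of squares:

$$
\begin{aligned}
\dot\sigma&\supset12\sigma^2+2(P-\sigma)^2+2(Q-\sigma)^2+12d^2,\\
\dot P&\supset\tfrac{13}2P^2+\tfrac12(4\sigma-P)^2+(2Q-P)^2+12d^2,\\
\dot Q&\supset\tfrac{13}2Q^2+\tfrac12(4\sigma-Q)^2+(2P-Q)^2+12d^2.
\end{aligned}
$$

For $w=\sigma,P,Q$, the remaining terms are a nonnegative gauge contribution plus

$$
(6Y-G)w+6(Y_1-Y_2)d-B_w,
$$

where $B_\sigma=B_P=6y_t^4+6y_b^4+2y_\tau^4$ and $B_Q=B_P+12y_t^2y_b^2$. In our range $y_\tau^2\le3(y_t^2+y_b^2)$, so $B_w\le6Y^2$. Completing the square gives $12d^2+6(Y_1-Y_2)d\ge-\frac34Y^2$. Dropping the other squares, we find

$$
\dot w\ge k_ww^2-Gw+6Y\left(w-\tfrac98Y\right),\qquad k_P=k_Q=\tfrac{13}2,\quad k_\sigma=12.
$$

This implies (20) for $P$ and $Q$. Multiplying the inequality for $\sigma$ by $8/5$ gives the third case.

To check the condition on $Y$, we drop the negative gauge terms from the Yukawa equations [15]:

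$$
\dot Y\le9y_t^4+9y_b^4+2y_t^2y_b^2+4y_b^2y_\tau^2+\tfrac53y_\tau^4\le9Y^2.
$$

Hence $Y(t)\le Y(0)/[1-9Y(0)t]$. For $Y(0)\le2$, $m_{H^\pm}\ge600$ GeV and $M_X\le10$ TeV, this gives $Y\le2.95$, while $5X/9\ge2.99$. For the 100 TeV row it gives $Y\le2.07$, while $5X/9\ge2.11$.

An exact solution indicates how far (24) can be from optimal. Switch off the gauge and Yukawa couplings, and set $\Lambda_1=\Lambda_2=\sigma$ and $\Lambda_4=0$. The variable $q=1-\sigma/\Lambda_3$ obeys $\dot q=-4\Lambda_3q$, while $\dot\Lambda_3=(16-12q)\Lambda_3^2$. Integration gives

$$
\Lambda_3=\Lambda_3(0)\,\frac{q_0^4}{q^4}\,e^{3(q-q_0)},\qquad t=\frac1{4\Lambda_3(0)q_0^4}\int_q^{q_0}p^3e^{3(q_0-p)}\,dp.
$$

Take $m_{H^\pm}=670$ GeV, $\sigma(0)=r_h$ and $\Lambda_3(0)=3.5$, so that $q_0=0.926$. The value $q=0.68$ is reached at $t=0.0177$, beyond the value $t=0.0171$ that corresponds to 10 TeV. With a weakly coupled $\chi$, the largest triplet eigenvalue at that point is $4\sigma+3\Lambda_3=24.6<8\pi$. At large $t_\beta$ this solution has $\delta\kappa=0.09$.

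## Appendix C: Degenerate spectra

We derive (23) from (5) and (19). Let

$$
F_0=\frac4r\left(\frac{8\pi}3\right)^3<\frac{76\pi^3}{r}.
$$

The bracket in (23) exceeds $3(16\pi/5)^3/r>98\pi^3/r$. Any case with $F\le F_0$ can therefore be discarded.

Suppose first that $r=r_A$. Then $P=Q\le8\pi/3$, so $F_+(\mathbf Z_{\rm I})\le F_0$. Also $\mathbf Z_{\rm II}\le(4\pi/3,4\pi/3,7\pi/2)$, so $F_+(\mathbf Z_{\rm II})\le50\pi^3/r$. By (16), $F\le F_0$.

Suppose next that $r=r_H$. Then $Z_\pm=Z_H=Z_A+2z$ and $Q-P=2z$. The first two inequalities in (19) become

$$
4\sigma\pm(3Z_A-z)\le8\pi.\tag{C1}
$$

If $z\le0$, this gives $Z_\pm=Z_H\le Z_A\le8\pi/3$, and so $F\le F_0$.

If $z>0$, the definition of $z$ gives $D\ge2z$, which is equivalent to $\sigma\ge Z_A+z$. Then (C1) implies

$$
7Z_A+3z\le8\pi,\qquad Z_A+5z\le8\pi.\tag{C2}
$$

For $0<z\le2\pi/3$, all three components of $\mathbf Z$ are at most $8\pi/7+4\pi/3<8\pi/3$. Again $F\le F_0$.

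For $z>2\pi/3$ we use the identity

$$
z\,(Z_A-Z_1)=D\,s_{2\beta}c_{2\beta}\,Z_6,
$$

which follows from (6). Together with (8), it gives $Z_A=r_h+O(c)$ uniformly. The second inequality in (C2) then gives $z\le a+O(c)$, and hence

$$
F\le\frac{3(r_h+2a)^3}{r}+\frac{r_h^3}{r-a}+O(c).
$$

The $O(c)$ term is absorbed into $cR$ in (13). This proves the upper bound.

To attain it, take $t_\beta=1$, $u_i=0$ and

$$
\Lambda_1=\Lambda_2=r_h+a,\qquad\lambda_{12}=r_h-a,\qquad\zeta_{12}=2a.
$$

Then $Z_6=0$, $Z_1=Z_A=r_h$ and $Z_\pm=Z_H=r_h+2a$. The potential is bounded from below, because $d=0$ and $\sigma,P,Q>0$.

The vertices of Appendix A give the following eigenvalues in the $\rho,\eta$ sector:

$$
r_h+5a=8\pi,\qquad7r_h+3a,\qquad r_h\pm3a,\qquad r_h\pm a.
$$

None exceeds $8\pi$ in modulus. We choose $\lambda_3$ and $\zeta_{13}=\zeta_{23}$ small and positive. The saturated states are the $\rho\bar\eta$ singlet, its conjugate, and the singlet odd under $\rho\leftrightarrow\eta$. None of them mixes with states containing $\chi$, so the full scattering matrix satisfies unitarity.

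## Appendix D: Size of the misalignment remainder

We estimate the two-loop-order gain from misalignment that was dropped in (15), neglecting $m_h^2$ against the heavy squared masses. The one-loop bounds do not depend on this estimate.

Let $\varphi_2$ be the neutral CP-even field of $H_2$, and put $\xi=\varphi_1^2-v^2$. The part of the effective potential linear in $\varphi_2$ is $\varphi_1\varphi_2\,j(\xi)$. The tadpole condition gives $j=j_1\xi+j_2\xi^2/2+\dots$, with $j_1=Z_6/2$ at tree level.

The coefficient $j_2$ arises at one loop. The field $\varphi_2$ shifts the squared masses of $H$, $A$ and $H^\pm$ by $(3,1,1)\,Z_7\varphi_1\varphi_2$, and it shifts the top mass by $m_t\varphi_2/(vt_\beta)$. This gives

$$
v^2j_2=\frac{Z_7}{128\pi^2}\left[\frac{3Z_H^2}{r_H}+\frac{Z_A^2}{r_A}+\frac{2Z_\pm^2}{r}\right]-\frac{3m_t^4}{4\pi^2v^4t_\beta}.
$$

Eliminating $\varphi_2$ adds $-\varphi_1^2j^2/[2m_H^2(\varphi_1)]$ to the potential. The resulting shift of $\kappa_\lambda$ is

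$$
-\frac8{r_h}\left[\frac{y\,j_1^2}{r_H^2}+\frac{j_1v^2j_2}{r_H}\right]\le\frac{2\,(v^2j_2)^2}{r_h\,y}.
$$

For $M_X=10$ TeV and $m_{H^\pm}=670$ GeV, (9) and (10) give $y\ge4.65$ and $|Z_7|\le3.45$. The bracket in $v^2j_2$ is at most $30$, so $|v^2j_2|\le0.105$. The estimated gain is below $0.02$.

## References

[1] ATLAS Collaboration, Phys. Lett. B 716 (2012) 1; CMS Collaboration, Phys. Lett. B 716 (2012) 30.

[2] ATLAS and CMS Collaborations, arXiv:2504.00672.

[3] S. Kanemura, Y. Okada, E. Senaha and C.-P. Yuan, Phys. Rev. D 70 (2004) 115002.

[4] J. Braathen and S. Kanemura, arXiv:1903.05417.

[5] H. Bahl, J. Braathen, M. Gabelmann and S. Paßehr, arXiv:2503.15645; J. Braathen, F. Egle and A. Verduras Schaeidt, arXiv:2604.13922.

[6] L. Di Luzio, R. Gröber and M. Spannowsky, arXiv:1704.02311.

[7] F. Pisano and V. Pleitez, Phys. Rev. D 46 (1992) 410; P. H. Frampton, Phys. Rev. Lett. 69 (1992) 2889.

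[8] H. Okada, N. Okada, Y. Orikasa and K. Yagyu, arXiv:1604.01948; Z. Fan and K. Yagyu, arXiv:2201.11277; A. L. Cherchiglia and O. L. G. Peres, arXiv:2209.12063.

[9] G. Bhattacharyya, D. Das, P. B. Pal and M. N. Rebelo, arXiv:1308.4297; T. Admiral, B. Lemieux, H. E. Logan, Z. Saunders and D. Vatsyayan, arXiv:2612.07755.

[10] A. Cherchiglia and L. J. Ferreira Leite, *Maximal value for trilinear Higgs coupling in a 3-3-1 EFT*, arXiv:2411.00094.

[11] A. Costantini, M. Ghezzi and G. M. Pruna, arXiv:2001.08550.

[12] N. Cabibbo, L. Maiani, G. Parisi and R. Petronzio, Nucl. Phys. B 158 (1979) 295; W. Marciano, G. Valencia and S. Willenbrock, Phys. Rev. D 40 (1989) 1725.

[13] D. Kominis and R. S. Chivukula, hep-ph/9301222; S. Kanemura, M. Kikuchi, K. Sakurai and K. Yagyu, arXiv:1710.04603.

[14] J. F. Gunion and H. E. Haber, hep-ph/0207010; J. Bernon, J. F. Gunion, H. E. Haber, Y. Jiang and S. Kraml, arXiv:1507.00933.

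[15] G. C. Branco, P. M. Ferreira, L. Lavoura, M. N. Rebelo, M. Sher and J. P. Silva, Phys. Rept. 516 (2012) 1.

[16] M. Misiak et al., arXiv:2608.29863.

[17] P. M. Ferreira, J. F. Gunion, H. E. Haber and R. Santos, arXiv:1403.4736.

[18] B. W. Lee, C. Quigg and H. B. Thacker, Phys. Rev. D 16 (1977) 1519; I. F. Ginzburg and I. P. Ivanov, hep-ph/0508020.
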